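\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\title{A density characterization of toric varieties in characteristic $p$}
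\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger proved that a smooth projective variety in characteristic $p$ is toric if the Frobenius push-forwards of all invertible sheaves are sums of invertible sheaves. We show that it is enough to assume this for a certain proportion of the invertible sheaves, and that properness can replace projectivity. In each dimension, the required proportion tends to zero as $p$ grows. For $p=2$ we find the exact threshold, which is $1-2^{-n}$ in dimension $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth proper variety over an algebraically closed field $k$ of characteristic $p>0$, with Frobenius morphism $F$. We say that a vector bundle \emph{splits} if it is a direct sum of invertible sheaves. Thomsen \cite{Thomsen} and B\o gvad \cite{Bogvad} showed that if $X$ is toric, then $F_*L$ splits for all $L\in\Pic X$. Achinger \cite{Achinger} proved the converse for projective $X$. We show that much less is needed for the converse.

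By the projection formula, the splitting of $F_*L$ depends only on the class of $L$ in the finite group $\Pic X/p\Pic X$. We can therefore define
\[
\sigma(X)=\frac{\#\{L\in \Pic X/p\Pic X \;:\; F_*L \text{ splits}\}}{\#(\Pic X/p\Pic X)} .
\]
The hypothesis of \cite{Achinger} is $\sigma(X)=1$.

\begin{theorem}\label{thm-main}
Let $X$ be a smooth proper variety of dimension $n\geq 1$ over $k$. Then $X$ is toric as soon as one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma(X)>1-(1-\frac1p)\,2^{-n}$,
\item[(b)] $\sigma(X)\geq 4\,p^{-1/(3\cdot 2^{n-1})}$,
\item[(c)] $p=2$ and $\sigma(X)>1-2^{-n}$.
\end{enumerate}
For $p=2$ and every $n$, there is a non-toric smooth projective $n$-fold with $\sigma(X)=1-2^{-n}$.
\end{theorem}

Thus, when $p$ is large compared with $n$, the bundle $F_*L$ splits either for all $L$ or for almost none. The bounds do not involve the Picard number. No particular push-forward, not even $F_*\Oo_X$, is assumed to split. For odd $p$ we do not determine the exact threshold (see Section \ref{sec-end}).

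A Noetherian scheme with flat Frobenius is regular \cite{Kunz}, so we obtain the extension anticipated in the introduction of \cite{Achinger}.

\begin{corollary*}
A proper connected $k$-scheme on which every $F_*L$ splits is a smooth toric variety.
\end{corollary*}

Work following \cite{Achinger} has gone in other directions. Sannai--Tanaka \cite{ST} and Ejiri--Sannai \cite{ES} characterized ordinary abelian varieties by the splitting of $F^e_*\Oo_X$ together with the pseudo-effectivity of $K_X$. Yoshikawa \cite{Yoshikawa} replaced $F$ with an int-amplified endomorphism, keeping the hypothesis on all $L$. Invertible summands of $F_*L$ on particular non-toric varieties are studied in \cite{AchingerQ}, \cite{CK}, \cite{Raczka}.

As in \cite{Achinger}, we pass to the Cox ring $R$, over which a split $F_*L$ gives a free summand of $F_*R$. We only know a part of $F_*R$, so Kunz's criterion does not apply directly. Instead, we compare different free summands by means of matrix factorizations. This shows that certain quotients of $R$ by at most $n$ of its generators are normal (Section \ref{sec-mf}). We then prove that this normality leaves no room for a relation between the generators (Theorem \ref{thm-criterion}). The exact constant in characteristic $2$ needs a further argument, given in Section \ref{sec-two}.

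\section{Matrix factorizations over the Cox ring}\label{sec-mf}

Fix a subgroup $\Lambda\subseteq\Div X$ which maps onto $\Pic X$, and put
\[ R=\bigoplus_{\lambda\in\Lambda}H^0(X,\Oo_X(\lambda)). \]
The homogeneous units of $R$ are the nonzero elements whose degree is a principal divisor. The other homogeneous elements span the unique maximal homogeneous ideal $\fm$. Choose homogeneous elements $x_i$ ($i\in I$), called the \emph{variables}, lifting a basis of $\fm/\fm^2$ over $R/\fm$. Let $\delta_i$ be the degree of $x_i$ and $D_i\subset X$ its divisor. The same divisors $D_i$ can be used for every choice of $\Lambda$. For $J\subseteq I$ we write $(x_J)=(x_j:j\in J)$ and $R_J=R/(x_J)$. Note that $x_i\notin(x_J)+\fm^2$ for $i\notin J$.

By Chow's lemma there is a homomorphism $\Pic X\to\ZZ$, written $\lambda\mapsto|\lambda|$, which is positive on nonzero effective divisors: take the degree on a projective birational model. A \emph{monomial} is a product of variables and a homogeneous unit. We identify monomials with the same degree and the same exponents, as they are proportional. Induction on $|\lambda|$ shows that $R_\lambda$ is spanned by monomials.

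For a graded quotient $B$ of $R$ and $\xi\in\Lambda$, let
\[ M_\xi(B)=\bigoplus_{\lambda\in\Lambda}B_{\xi+p\lambda}, \]
with $g\in R$ acting as multiplication by $g^p$. Up to a shift of grading, it depends only on $\xi$ modulo $p\Lambda$, and $F_*B=\bigoplus_{\xi\in\Lambda/p\Lambda}M_\xi(B)$. The module $M_\xi:=M_\xi(R)$ consists of the sections of all twists of $F_*\Oo_X(\xi)$. Hence
\[ S:=\{\xi: F_*\Oo_X(\xi)\text{ splits}\}=\{\xi: M_\xi\text{ is free}\}, \]
where \emph{free} means having a finite homogeneous basis. We write $\dens$ for density in $\Pic X/p\Pic X$, so that $\sigma:=\sigma(X)=\dens S$.

We start with an elementary fact on matrix factorizations in the sense of \cite{Eisenbud}.

\begin{lemma}\label{lem-mf}
Let $j\notin J$. Let $\alpha:P\to P'$ and $\beta:P'\to P$ be homogeneous maps of free $R_J$-modules with $\alpha\beta=x_j$ and $\beta\alpha=x_j$. Then $(\alpha,\beta)$ is a direct sum of rank one pairs of the forms $(1,x_j)$ and $(x_j,1)$.
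\end{lemma}

\begin{proof}
If the modules are not both zero, then $\alpha$ or $\beta$ has a unit entry, since $x_j\notin\fm^2R_J$. Row and column operations split off this entry. The two equations then split off the entry $x_j$ from the other matrix. We conclude by induction on the rank.
\end{proof}

\begin{lemma}\label{lem-fg}
If $\sigma>1/p$, then $I$ is finite and $\Pic X$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of classes $L'\otimes L^{-1}$, where $L$ and $L'$ are invertible summands of one and the same $F_*\Oo_X(\xi)$. It is finite, by the Krull--Schmidt theorem and the finiteness of $\Pic X/p\Pic X$.

Let $i\in I$. By the pigeonhole principle, there are $\xi$ and $0<c<p$ such that $\xi$ and $\xi-c\delta_i$ lie in $S$. Apply Lemma \ref{lem-mf} to the ordinary multiplications by $x_i^c$ and $x_i^{p-c}$ between $M_{\xi-c\delta_i}$ and $M_\xi$. Neither induces an isomorphism of sheaves, so both kinds of rank one pairs occur. Thus $F_*\Oo_X(\xi-c\delta_i)$ has summands $L,L'$ such that $L$ and $L'(D_i)$ are summands of $F_*\Oo_X(\xi)$. So the class of $D_i$ lies in the finite set $\Delta+\Delta$. As each $R_\lambda$ is finite-dimensional, $I$ is finite. Finally, the $D_i$ generate $\Pic X$.
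\end{proof}

Each hypothesis of Theorem \ref{thm-main} implies $\sigma>1/p$. \emph{Until Section \ref{sec-end} we assume this, and we take $\Lambda$ of finite rank $\rho$.} Then $R$ is a finitely generated $k$-algebra. It is the ring of functions on the torus torsor $\hat X=\Spec_X\bigoplus_\lambda\Oo_X(\lambda)$. Since $X$ is covered by affine complements of divisors, $\hat X$ is open in $\Spec R$, with complement of codimension at least two. Since $\Pic\hat X=0$, the ring $R$ is factorial, of dimension $n+\rho$. If $R_J$ is normal then it is a domain, because all its minimal primes lie in $\fm$.

For a homogeneous prime $\fp$, the degrees of the homogeneous elements outside $\fp$ form a subgroup $W_\fp\subseteq\Lambda/p\Lambda$. We call $\fp$ \emph{tame} if $W_\fp=\Lambda/p\Lambda$. Homogeneous primes in $\hat X$ are tame. A tame prime has height at most $n$, since $\dim R/\fp\geq\rho$. We call a set $J\subseteq I$ \emph{tame} if $(x_J)$ is contained in a tame prime.

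Given $J$ and integers $0<c_j<p$ ($j\in J$), we consider the boxes with all corners in $S$:
\[ S_{J,c}=\Big\{\xi\;:\;\xi-\sum_{j\in J'}c_j\delta_j\in S\text{ for all }J'\subseteq J\Big\}. \]
We write $S_J$ when all $c_j=1$, and we put $x^{p-c}=\prod_{j\in J}x_j^{p-c_j}$.

\begin{lemma}\label{lem-box}
Let $\xi\in S_{J,c}$. Then $N_\xi:=M_\xi\big(R/(x_j^{c_j}:j\in J)\big)$ is a free $R_J$-module. Multiplication by $x^{p-c}$ embeds it as a direct summand of $M_\eta\otimes_RR_J$, where $\eta=\xi+\deg x^{p-c}\in S$.
\end{lemma}

\begin{proof}
We use induction on $\#J$. Pick $j\in J$ and let $N'$ denote the modules attached to $J\setminus\{j\}$. Then $N'_{\xi-c_j\delta_j}$ and $N'_\xi$ are free over $R_{J\setminus\{j\}}$. Apply Lemma \ref{lem-mf} to $\alpha=x_j^{c_j}$ and $\beta=x_j^{p-c_j}$. The cokernel $N_\xi$ of $\alpha$ is free over $R_J$, and $\beta$ embeds it as a direct summand of $N'_{\xi+(p-c_j)\delta_j}\otimes R_J$. Now compose with the embedding given by the induction hypothesis.
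\end{proof}

We need the following facts about test ideals (see \cite{Schwede}). Let $B$ be a Frobenius split algebra of finite type over $k$. Then $B$ is reduced, and its conductor is a radical ideal. If $\fq$ is a minimal prime, or a generic point of the locus where $B$ is not strongly $F$-regular, then $\phi(\fq)\subseteq\fq$ for every $B$-linear $\phi:F_*B\to B$. Regular rings are strongly $F$-regular, and strongly $F$-regular rings are normal and Cohen--Macaulay.

\begin{lemma}\label{lem-test}
Suppose that $J=\emptyset$ or $p=2$, and that $S_J\neq\emptyset$. Then $R_J$ is Frobenius split. If $\fp$ is a generic point of the locus where $R_J$ is not strongly $F$-regular, then some nonzero $\nu:\Lambda\to\FF_p$ vanishes on $W_\fp$, on $S_J$ and on the $\delta_j$ ($j\in J$). In particular, $R_J$ is strongly $F$-regular if $\dens S_J>1/p$.
\end{lemma}

\begin{proof}
Let $E\subseteq\Lambda/p\Lambda$ be the span of the $\delta_j$ ($j\in J$). By assumption, $S_J$ is a union of cosets of $E$. Every coset contains a $\xi$ with $N_\xi=M_\xi(R_J)\neq0$. Indeed, among the nonzero homogeneous $g\in R$ with degree in the coset, one with minimal $|\deg g|$ is not in $(x_J)$.

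If $\xi\in S_J$ and $N_\xi\neq0$, a basis element of $N_\xi$ is sent to $1$ by some map $F_*R_J\to R_J$. So $R_J$ is Frobenius split, and this basis element lies neither in $\fp$ nor in any minimal prime $\fq$ of $R_J$. (These primes are homogeneous, being torus invariant.) Thus for $\xi\in S_J$,
\[ \xi\in W_\fp\iff N_\xi\neq0\iff\xi\in W_\fq . \]
It follows that $S_J\subseteq W_\fp+E$ and $W_\fp\cap E=W_\fq\cap E$.

The modules $N_\xi$ with $\xi\in W_\fp$ become isomorphic after localization at $\fp$, so they are all free there. As $(R_J)_\fp$ is not regular, Kunz's criterion gives a $\xi\notin W_\fp$ with $(N_\xi)_\fp\neq0$. Hence $W_\fp\subsetneq W_\fq$ for some minimal prime $\fq\subset\fp$. Therefore $W_\fp+E\subsetneq W_\fq+E$, and we take any nonzero $\nu$ vanishing on $W_\fp+E$.
\end{proof}

Taking $J=\emptyset$, we see that $R$ is strongly $F$-regular. Being factorial and Cohen--Macaulay, it is Gorenstein.

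The next lemma rests on a result of Takagi and Watanabe \cite[Proposition 2.6 and Theorem 2.7]{TW}. Let $(A,\fn)$ be an $F$-finite normal local ring of dimension $h>0$ with infinite residue field. \emph{If some linear map $F_*A\to A$ sends an element of $\fn^e$ to $1$, then $e\leq h(p-1)$, and $A$ is regular if $e>(h-1)(p-1)$.} (Iterating the map shows that the $F$-pure threshold of $\fn$ is at least $e/(p-1)$.)

\begin{lemma}\label{lem-normal}
Let $J$ be tame and put $\kappa=\sum_{j\in J}(c_j-1)$. If $\dens S_{J,c}>(4\kappa+1)/p$, then $R_J$ is a normal domain.
\end{lemma}

\begin{proof}
We may assume $s:=\#J\geq1$. Note that $4\kappa+1<p$, and that all $N_\xi$ are nonzero because $J$ is tame. Let $\fp\supseteq(x_J)$ be a homogeneous prime of height $h\leq s+1$. We claim that $R_\fp$ is regular and that the $x_j$ ($j\in J$) are part of a regular system of parameters. Since $R$ is Cohen--Macaulay, the claim implies that $R_J$ is Cohen--Macaulay and regular in codimension one, as required.

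By Lemma \ref{lem-box}, if $\xi\in S_{J,c}$ and $u\in R$ represents a nonzero element of $N_\xi\otimes k(\fp)$, then some $\phi:F_*R_\fp\to R_\fp$ sends $x^{p-c}u$ to $1$. We have $x^{p-c}\in\fp^{s(p-1)-\kappa}$. As $\kappa<p-1$, we get $h\geq s$. This proves the claim if $\fp R_\fp=(x_J)R_\fp$.

Otherwise, choose a homogeneous $y\in\fp$ which is not in $\fp^2(R_J)_\fp$. There are $\xi$ and $t$ with
\[ \xi,\ \xi+t\deg y\in S_{J,c},\qquad 2\kappa<t<p-2\kappa . \]
This is clear if $\deg y\in p\Lambda$. If not, some line in $\Lambda/p\Lambda$ with direction $\deg y$ contains more than $4\kappa+1$ points of $S_{J,c}$, and two of them are far enough apart.

The maps $y^t$ and $y^{p-t}$ between the nonzero free modules $N_\xi$ and $N_{\xi+t\deg y}$ compose to the scalar $y$. So they are not both zero modulo $\fp$. After exchanging their roles if necessary, we find $u$ and $\phi$ with
\[ \phi(x^{p-c}y^tu)=1 . \]
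The argument of $\phi$ lies in $\fp^e$ with $e>s(p-1)$. Hence $h=s+1$ and $R_\fp$ is regular.

Suppose that the $x_j$ are dependent modulo $\fp^2R_\fp$. Choose regular parameters $z_1,\dots,z_{s+1}$ with $(x_J)\subseteq(z_1,\dots,z_{s-1})+\fp^2R_\fp$, and give them the weights $2,\dots,2,1,1$, whose sum is $2s$. Then $x^{p-c}y^t$ has weighted order at least $2s(p-1)-2\kappa+t>2s(p-1)$. So it lies in $(z_1^p,\dots,z_{s+1}^p)$. But $\phi$ maps this ideal into $\fp R_\fp$, a contradiction.
\end{proof}

\section{A criterion for being toric}

\begin{theorem}\label{thm-criterion}
Suppose that $R$ is finitely generated and that $R_J$ is a normal domain for every tame $J$ with $\#J\leq n$. Then $X$ is toric.
\end{theorem}

We first treat the case when there are no relations. For projective and $A_2$ varieties this is well known \cite{HK}, \cite{BH}.

\begin{lemma}\label{lem-poly}
If $I$ is finite and the monomials of each degree are linearly independent, then $X$ is toric with boundary $\bigcup D_i$.
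\end{lemma}

\begin{proof}
Here $R$ is a polynomial ring in the $x_i$ over a Laurent polynomial ring. Let $J$ be such that $D_J:=\bigcap_{j\in J}D_j$ is nonempty, and put $g=\prod_{i\notin J}x_i$. Since $(x_J)\in\hat X$, the ring $R[1/g]$ has units of every degree. So its spectrum is the product of $\Spec k[\Lambda]$ and the smooth affine toric variety $U_J=\Spec R[1/g]_0$. The open set $X_g\subseteq X$ is open in $U_J$ and meets its closed orbit.

All the $U_J$ have the same torus, and their cones $\tau_J$ form a collection closed under taking faces. A lattice point in the relative interior of $\tau_J$ defines a valuation of $k(X)$ with center $D_J$. As $X$ is separated, these relative interiors are disjoint, so the $\tau_J$ form a fan. The resulting map from $X$ to the toric variety of this fan is a birational local isomorphism. It is an isomorphism because $X$ is proper.
\end{proof}

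For the rest of this section we assume the hypothesis of Theorem \ref{thm-criterion}. Subsets of tame sets are tame. So if $J$ is tame and $\#J\leq n$, the $x_j$ ($j\in J$) form a regular sequence, and $(x_J)$ is a tame prime of height $\#J$ containing no other variable. Since tame primes have height at most $n$, every tame set has at most $n$ elements. A tame set with exactly $n$ elements will be called a \emph{vertex}. For a vertex $J$, the domain $R_J$ has dimension $\rho$ and its degrees span a group of rank $\rho$. Hence its graded pieces have dimension at most one.

The nonempty $D_J$, including $D_\emptyset=X$, will be called \emph{strata}. If $D_J$ is a stratum then $J$ is tame, and $D_J$ is a variety of dimension $n-\#J$. If it meets no $D_i$ with $i\notin J$, then every homogeneous element of $R$ is either zero or nowhere zero on it. It then lies in an affine open set, so it is a point. Consequently, every stratum contains a zero-dimensional stratum.

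Arguing by contradiction, suppose that the monomials of some degree $\mu$ are linearly dependent, and take $|\mu|$ minimal. Let $\Mm$ be the set of these monomials and put $r=\#\Mm-\dim R_\mu\geq1$. We say that $J$ \emph{meets} a monomial if some $x_j$ with $j\in J$ occurs in it. Let $\Mm_J\subseteq\Mm$ consist of the monomials which $J$ does not meet.

Let $r_J(\lambda)$ be the number of monomials of degree $\lambda$ not met by $J$, minus $\dim(R_J)_\lambda$. If $j\notin J$ and $J\cup\{j\}$ is tame, then $r_{J\cup\{j\}}(\lambda)=r_J(\lambda)-r_J(\lambda-\delta_j)$. Hence for every tame $J$,
\begin{equation}\label{eq-r}
r_J(\lambda)=0\ \text{ if }|\lambda|<|\mu|,\qquad \#\Mm_J=r+\dim(R_J)_\mu .
\end{equation}

\begin{lemma}\label{lem-vertex}
If $J$ is a vertex, then $\Mm_J$ consists of $r+1$ pairwise coprime monomials, and at most one of them is not squarefree.
\end{lemma}

\begin{proof}
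By \eqref{eq-r}, $\Mm_J$ is nonempty. So $\dim(R_J)_\mu=1$ and $\#\Mm_J=r+1$. If two of its elements shared a variable, dividing by it would contradict the first part of \eqref{eq-r}.

The last assertion is a familiar consequence of normality (compare \cite{MV}). Suppose that $m\neq m'$ in $\Mm_J$ are divisible by $x_a^2$ and $x_b^2$ respectively. In $R_J$ they are proportional, so $(m/x_ax_b)^2\in R_J$. Hence $m/x_ax_b\in R_J$, and there is a monomial $u$ with $x_ax_bu\in\Mm_J$. This monomial shares a variable with both $m$ and $m'$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-coprime}
The elements of $\Mm$ are pairwise coprime.
\end{lemma}

\begin{proof}
We prove two assertions by induction on the dimension of a stratum $Z=D_J$: the elements of $\Mm_J$ are pairwise coprime, and each of them is nonzero at some zero-dimensional stratum in $Z$. Lemma \ref{lem-vertex} settles the case $\dim Z=0$.

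Let $\dim Z>0$ and $V=\{i\notin J: D_i\cap Z\neq\emptyset\}$. For $m\in\Mm_J$, let $V_m$ be the set of $i\in V$ such that $x_i$ occurs in $m$. If some $V_m$ is empty, then $\Oo_Z(\mu)$ is trivial and all $V_m$ are empty. In that case $\Mm_J=\Mm_{J\cup\{i\}}$ for any $i\in V$, and we are done. So assume that all $V_m$ are nonempty, and call $m$ \emph{full} if $V_m=V$. By induction, two distinct monomials $m,m'$ are coprime unless $V_m\cup V_{m'}=V$.

Let $m$ be non-full. By induction, it is nonzero at a zero-dimensional stratum in $Z$. So Lemma \ref{lem-vertex} gives an $m_1\in\Mm_J$ coprime to $m$. Suppose that $m'\neq m$ in $\Mm_J$ shares a variable with $m$. Then $m'\neq m_1$ and $V_{m'}\supseteq V\setminus V_m\supseteq V_{m_1}$. So $m'$ also shares a variable with $m_1$, whence $V_{m'}=V_{m'}\cup V_{m_1}=V$. Thus the non-full monomials are pairwise coprime.

It remains to exclude a full monomial $m''$. Lemma \ref{lem-vertex}, applied at a zero-dimensional stratum in $Z$, gives a squarefree non-full $m$. Applied at one in $Z\cap D_i$ with $i\in V_m$, it gives a second such monomial $m'$. As $m$ and $m'$ are coprime, $m''/mm'$ is regular on $Z$. So $m''/m'$ is a nonzero regular function on $Z$ which vanishes on $Z\cap D_i$. This is absurd, since $Z$ is proper.
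\end{proof}

\begin{lemma}\label{lem-two}
There are a zero-dimensional stratum $D_J$ and a monomial $m\in\Mm$ in which at least two of the $x_j$ $(j\in J)$ occur.
\end{lemma}

\begin{proof}
Take a vertex $J'$ and a squarefree $m\in\Mm_{J'}$. Modulo $(x_{J'})$ it is proportional to another monomial. As the variables are independent modulo $\fm^2$, it follows that $m$ involves at least two variables. It is enough to show that the divisor of $m$ is connected: two of its components then meet, and their intersection contains a zero-dimensional stratum.

The base locus of $\Oo_X(\mu)$ is a union of strata. By Lemma \ref{lem-vertex} it contains no zero-dimensional stratum, so it is empty. Let $\pi:X\to Y$ be the Stein factorization of the associated morphism. The divisor of $m$ is the preimage of an ample divisor on $Y$. If $\dim Y\geq2$, it is connected by \cite[III, Corollary 7.9]{Hartshorne}.

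If $Y$ is a curve, then $Y=\PP^1$, because $\Pic Y\subseteq\Pic X$ is finitely generated. Write $\Oo_X(\mu)=\pi^*\Oo(d)$. The sheaf $\pi^*\Oo(1)$ has two distinct monomial sections $u,u'$. Then $u^d$ and $u^{d-1}u'$ lie in $\Mm$, so $d=1$ by Lemma \ref{lem-coprime}. The divisor of $m$ is therefore a fiber of $\pi$, which is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
By Lemma \ref{lem-vertex}, every vertex meets exactly $b:=\#\Mm-r-1$ elements of $\Mm$. We shall construct a vertex which meets fewer.

Take $J$ and $m$ as in Lemma \ref{lem-two}. Choose $m_0\in\Mm_J$ and a minimal prime $\fp$ of $(x_J,m_0)$. It is homogeneous, of height $n+1$. The ring $(R_J)_\fp$ is a discrete valuation ring; let $y\in R$ be a homogeneous uniformizer. The degrees of $R_J$ generate $\Lambda$, because $(x_J)\in\hat X$, and its nonzero graded pieces are one-dimensional. So on homogeneous elements, the valuation is given by a homomorphism $\nu:\Lambda\to\ZZ$. We call $\nu(\deg g)$ the \emph{weight} of a homogeneous element $g$. Thus $y$ has weight $1$, and $\nu(\mu)>0$.

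Let $A$ be obtained from $R$ by inverting the homogeneous elements outside $\fp$. Then $K=A/\fp A$ is isomorphic to $k[\ker\nu]$, and the associated graded ring of $A$ for the $\fp$-adic filtration is the polynomial ring $K[x_J,y]$. This filtration is separated on every graded quotient of $A$. Put
\[ a_j=\nu(\delta_j),\qquad J_0=\{j\in J: p\mid a_j\},\qquad J_1=J\setminus J_0,\qquad t=\#J_1 . \]
A homogeneous prime $\fq\subsetneq\fp$ containing $(x_{J_0})$ omits $y$ or some $x_j$ with $j\in J_1$. Hence
\begin{equation}\label{eq-tame}
\text{every homogeneous prime $\fq$ with $(x_{J_0})\subseteq\fq\subsetneq\fp$ is tame.}
\end{equation}
We have $t\geq1$. Otherwise all weights in $A/yA$ would be divisible by $p$, whereas the height one prime $yA\cap R$ lies in $\hat X$ and is tame.

Let $j\in J_1$, $C=J\setminus\{j\}$ and $B=A/(x_C)$. No tame prime containing $(x_C)$ contains all of $\Mm$: the set $J'$ of its variables is tame, so $\Mm_{J'}\neq\emptyset$ by \eqref{eq-r}. By \eqref{eq-tame}, the ideal $\Mm B$ therefore has radical $(x_j,y)$. In particular, $B/yB$ has a nonzero element of degree $\mu$. Hence $\nu(\mu)=da_j$ with $d\geq1$ and $a_j>0$.

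Since both $x_j$ and $y$ have positive weight, the weight zero part of $B$ is $K$, and $B=K[x_j,y]$. This ring is finite over $K[\Mm]$. Taking homogeneous parts of integral equations, we see that the elements of $B_\mu$ are integral over $k[\Mm]$. So they lie in the normal domain $R_C$. Therefore
\[ d+1=\dim B_\mu=\dim(R_C)_\mu=\#\Mm_C-r\leq2, \]
where the inequality holds because $x_j$ occurs in at most one element of $\Mm$. We conclude that $d=1$, so that $\nu(\mu)=a_j$ is prime to $p$. Moreover $\#\Mm_C=r+2$, so $x_j$ occurs in an element of $\Mm$ which involves no other variable from $J$.

This holds for every $j\in J_1$. Hence $J_0$ meets exactly $b-t$ elements of $\Mm$, and $m$ is one of them. Choose $t$ elements of $\Mm$, including $m$. In each of them choose a variable of weight prime to $p$, which is possible because $p\nmid\nu(\mu)$. These variables lie in $\fp$, and their indices form a set $G$ of size $t$ disjoint from $J_0$.

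A minimal prime $\fq\subseteq\fp$ of $(x_{J_0\cup G})$ has height at most $n$, so it is tame by \eqref{eq-tame}. Thus $J_0\cup G$ is a vertex. It meets at most $(b-t)+(t-1)=b-1$ elements of $\Mm$, a contradiction. So there are no relations, and Lemma \ref{lem-poly} applies.
\end{proof}

\section{Proof of parts (a) and (b)}

Let $J$ be a nonempty tame set with $\#J\leq n$. By Theorem \ref{thm-criterion}, it suffices to find $c$ satisfying the hypothesis of Lemma \ref{lem-normal}.

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
Take all $c_j=1$. Then $\kappa=0$ and $\dens S_J\geq1-2^n(1-\sigma)>1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
We use the counting argument of Szemer\'edi's cube lemma \cite{Szemeredi} (see also \cite{Erdos}). Let $T$ have density $\beta>0$ in a finite abelian group, let $\delta$ be an element, and put $h=\lceil2/\beta\rceil$. By the Cauchy--Schwarz inequality,
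\[ \sum_{0\leq i,i'<h,\ i\neq i'}\dens\big((T+i\delta)\cap(T+i'\delta)\big)\geq h^2\beta^2-h\beta\geq \tfrac12h^2\beta^2 . \]
So $T\cap(T+c\delta)$ has density at least $\beta^2/2$ for some $0<c<2/\beta$.

Put $w=2/\sigma\geq2$. Starting from $S$, apply this to the $\delta_j$ ($j\in J$) in turn. At the $i$-th step we have $c<w^{2^{i-1}}$, and the resulting set has density at least $2w^{-2^i}$. Hence
\[ \dens S_{J,c}\geq2w^{-2^n},\qquad 4\kappa+1\leq4\sum c_j<8w^{2^{n-1}} . \]
The hypothesis gives $p\geq4w^{3\cdot2^{n-1}}$. So all $c_j<p$, and $\dens S_{J,c}>(4\kappa+1)/p$.
\end{proof}

\section{Proof of part (c)}\label{sec-two}

In this section $p=2$ and $\sigma>1-2^{-n}$. If $n=1$, then $X=\PP^1$ by Lemma \ref{lem-fg}.

\subsection{Dimension at least three}

Put $\epsilon(J)=1-\dens S_J$. Then $\epsilon(\emptyset)<2^{-n}$, and adding one element to $J$ at most doubles $\epsilon(J)$. By Lemma \ref{lem-test}, applied to $J$ and its subsets,
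\begin{equation}\label{eq-prime}
\epsilon(J)<\tfrac12\ \Longrightarrow\ R_J\text{ is a normal domain and $(x_J)$ has height }\#J .
\end{equation}
This covers all $J$ with $\#J<n$. In particular, any two variables generate a prime ideal. We have to gain one more variable.

Call a two-element set $\{a,b\}\subseteq I$ a \emph{couple} if there is a $\nu:\Lambda\to\FF_2$, vanishing on principal divisors, such that $\nu(\delta_i)=1$ exactly for $i=a,b$.

\begin{lemma}\label{lem-theta}
Let $\{a,b\}$ be a couple. There is a homomorphism $\theta:\Lambda\to\ZZ$ which is positive on $\delta_a$ and $\delta_b$, and nonpositive on all degrees occurring in $R/(x_a,x_b)$.
\end{lemma}

\begin{proof}
The prime $\fq=(x_a,x_b)$ is not tame, so $D_a\cap D_b=\emptyset$. Let $v$ be the order valuation of the regular local ring $R_\fq$. Its restriction to $k(X)$ has a center $z\in X$, and we may assume $z\notin D_b$. For a nonzero homogeneous $g\in R$, let $g_z$ be a local equation of its divisor at $z$. Then $v(g)-v(g_z)$ depends only on $\deg g$, and defines a homomorphism $\theta$. We have $\theta(\delta_b)=1$, and $\theta(\deg g)\leq0$ if $g\notin\fq$.

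Suppose that $\theta(\delta_a)\leq0$. Then $\theta(\deg g)\leq0$ whenever $x_b\nmid g$, with equality if moreover $g(z)\neq0$. So $\ord_{D_b}(g)\geq\theta(\deg g)$ for all homogeneous $g$, with equality if $g(z)\neq0$. It follows that no element of $\Oo_{X,z}$ has a pole along $D_b$. As $X$ is separated, this forces $z\in D_b$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-couple}
If $\{a,b\}$ is a couple, then $\epsilon(J\cup\{a,b\})\leq\frac43\epsilon(J)$ for every $J$.
\end{lemma}

\begin{proof}
Put $\gamma=\delta_a+\delta_b$. We claim that if two of the four elements $\xi$, $\xi-\delta_a$, $\xi-\delta_b$, $\xi-\gamma$ lie in $S$, then all four do. Granting this, whenever $\xi\notin S_{J\cup\{a,b\}}$, at least three of the four lie outside $S_J$. The lemma follows by averaging over $\xi$.

By symmetry, we may assume that $\nu(\xi)=1$ and that either $M_\xi$ is free, or both $M_{\xi-\delta_a}$ and $M_{\xi-\delta_b}$ are free. The ring $R/(x_a,x_b)$ vanishes in the degrees where $\nu=1$. So the Koszul complex gives exact sequences
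\begin{gather*}
0\to M_{\xi-\gamma}\to M_{\xi-\delta_a}\oplus M_{\xi-\delta_b}\to M_\xi\to0,\\
0\to M_\xi(-\gamma)\to M_{\xi-\delta_a}(-\delta_b)\oplus M_{\xi-\delta_b}(-\delta_a)\to M_{\xi-\gamma}\to0 .
\end{gather*}
All the modules here are maximal Cohen--Macaulay, since each $M_\eta$ is a summand of $F_*R$.

Suppose that $M_\xi$ is free. Both sequences split, the second because $R$ is Gorenstein. Let $U$ and $U'$ be the non-free parts of $M_{\xi-\delta_a}$ and $M_{\xi-\delta_b}$. The graded Krull--Schmidt theorem gives $U\oplus U'\simeq U(-\delta_b)\oplus U'(-\delta_a)$. Comparing the least values of $|\lambda|$ for which the two sides have a nonzero component, we get $U=U'=0$. So all four modules are free.

Suppose instead that the middle terms are free. Splicing gives a free resolution $P_\bullet$ of $M_\xi$ with $P_{i+2}=P_i(-\gamma)$. So $\theta$ tends to $+\infty$ on the degrees of the generators of $P_i$. On the other hand, $x_a,x_b$ is a regular sequence on $M_\xi$. Thus $\Tor_i^R(M_\xi,R/\fm)$ can be computed from a minimal resolution of $M_\xi\otimes R/(x_a,x_b)$ over $R/(x_a,x_b)$. By Lemma \ref{lem-theta}, $\theta$ is bounded above on the degrees of these Tor groups, uniformly in $i$. Hence they vanish for large $i$. A maximal Cohen--Macaulay module of finite projective dimension is free, so we are in the previous case.
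\end{proof}

\begin{lemma}\label{lem-wall}
Suppose that $\epsilon(J\setminus\{j\})<\frac12$ for some $j\in J$, and that $R_J$ is not normal. Then there is a couple $\{a,b\}$, disjoint from $J$, such that $(x_J,x_a,x_b)$ is contained in a prime of height $\#J+1$.
\end{lemma}

\begin{proof}
By \eqref{eq-prime}, the variables indexed by $J$ form a regular sequence, so $R_J$ is Gorenstein. It is therefore singular at a homogeneous prime $\fp$ of height $\#J+1$ in $R$. Since $\epsilon(J)<1$, Lemma \ref{lem-test} applies. Thus $R_J$ is Frobenius split, and some nonzero $\nu:\Lambda\to\FF_2$ vanishes on $W_\fp$ and on the $\delta_i$ ($i\in J$).

Let $(B,\fn)=(R_J)_\fp$, with normalization $\tilde B$. The conductor is radical, so it equals $\fn$. As $B$ is Gorenstein, $\tilde B/B$ has length one. Hence $\fn/\fn^2\simeq\tilde B/\fn$ has length two. Let $A$ be obtained from $R$ by inverting the homogeneous elements outside $\fp$. Then $\fp A=(x_J,y_1,y_2)$ with $y_1,y_2$ homogeneous.

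Let $\fa=(x_i:\nu(\delta_i)=1)\subseteq\fp$. This ideal contains every homogeneous element with $\nu(\deg)=1$. Modulo those $y_l$ which have $\nu(\deg y_l)=1$, the associated graded ring of $A$ lives in $\ker\nu$. So these $y_l$ generate $\fa A$. No prime containing $\fa$ is tame, so $\fa$ has height at least two. By Nakayama's lemma, $\fa A=(x_a,x_b)A$ for two variables $x_a,x_b\in\fa$. As $(x_a,x_b)$ is a prime contained in $\fp$, we get $\fa=(x_a,x_b)$. So $\{a,b\}$ is a couple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(c) for $n\geq3$]
By Theorem \ref{thm-criterion}, it is enough to show that $R_J$ is normal when $\#J=n$. Suppose not. Take a couple $\{a,b\}$ as in Lemma \ref{lem-wall} and distinct $j,j'\in J$. Put $J'=(J\setminus\{j\})\cup\{a,b\}$. Lemma \ref{lem-couple} gives
\[ \epsilon(J'\setminus\{j'\})\leq\tfrac43\,\epsilon(J\setminus\{j,j'\})<\tfrac13 . \]
So $(x_{J'})$ has height $n+1$. It lies in a prime of the same height which contains $x_j$. Hence it is not prime, and $R_{J'}$ is not normal.

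Apply Lemma \ref{lem-wall} to $J'$. We get a couple $\{a',b'\}$ disjoint from $J'$, and a prime $\fp$ of height $n+2$ containing $(x_{J'},x_{a'},x_{b'})$. The set $J''=(J'\setminus\{j'\})\cup\{a',b'\}$ has $n+2$ elements, and $\epsilon(J'')<\frac43\cdot\frac13<\frac12$. By \eqref{eq-prime}, $(x_{J''})=\fp$. This is impossible, since $x_{j'}\in\fp$.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem \ref{thm-main}(c) for $n=2$]
Let $D$ be a nonzero effective divisor. Since $R$ is strongly $F$-regular, $\Oo_X\to F^e_*\Oo_X(D)$ has a retraction for some $e$. So $(1-2^e)K_X-D$ is effective by duality, and $X$ has negative Kodaira dimension. As $\Pic X$ is finitely generated, $X$ is rational.

Minimal rational surfaces are toric. Using induction on the Picard number, we may thus assume that $\pi:X\to Y$ is the blow-up of a point $P$, with exceptional curve $E$. By duality, the involution $L\mapsto\omega_X\otimes L^{-1}$ preserves the splitting of $F_*L$, and it changes the parity of $L\cdot E$. So $F_*(\pi^*L(-E))$ splits for more than $3/4$ of the classes $L\in\Pic Y/2\Pic Y$.

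For such an $L$, pushing forward gives $F_*(\mathscr I_PL)=\bigoplus\mathscr I_P^{a_i}L_i$ with $L_i$ invertible and $a_i\geq0$. The double dual is $F_*L$, in which this sheaf has colength one. Hence, after reordering,
\begin{equation}\label{eq-blowup}
F_*(\mathscr I_PL)=\mathscr I_PL_1\oplus L_2\oplus L_3\oplus L_4\ \subset\ L_1\oplus L_2\oplus L_3\oplus L_4=F_*L .
\end{equation}
In particular $\sigma(Y)>3/4$, so $Y$ is toric by induction.

Let $Q$ be the Cox ring of $Y$, a polynomial ring graded by $\Pic Y$. Let $B$ be its quotient by the ideal of sections vanishing at $P$. This is a domain of dimension $\dim Q-2$. Its graded pieces have dimension at most one, and its degrees generate $\Pic Y$. By \eqref{eq-blowup}, $M_\xi(B)$ is $B$-free for more than $3/4$ of the classes $\xi$.

The proofs of Lemmas \ref{lem-mf}, \ref{lem-box} and \ref{lem-test} apply word for word to $B$ and this set of classes. For a one-element set $J$ the density of $S_J$ exceeds $1/2$, so every minimal homogeneous generator of $B$ is a prime element. Distinct monomials in these generators are therefore not proportional, and so have distinct degrees. Hence $B$ is a polynomial ring.

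It follows that the homogeneous variables of $Q$ can be chosen so that two of them vanish at $P$. By Lemma \ref{lem-poly}, $P$ is a fixed point for some toric structure on $Y$. So $X$ is toric.
\end{proof}

\section{End remarks}\label{sec-end}

Let $\sigma_n(p)$ be the supremum of $\sigma(X)$ over the non-toric smooth proper $n$-folds over $k$. The following two examples prove the last assertion of Theorem \ref{thm-main}.

\begin{obs}
If $E$ is an ordinary elliptic curve, then $\sigma(E\times\PP^{n-1})=1/p$.
\end{obs}

Indeed, $F_*\Oo_E$ is the sum of the $p$-torsion invertible sheaves, and $\Pic E/p\Pic E$ has order $p$. So $\sigma\geq1/p$, and Lemma \ref{lem-fg} gives the opposite inequality. In particular, the bound in that lemma is sharp, and $\sigma_1(p)=1/p$.

\begin{obs}
For every $n\geq2$, there is a non-toric smooth projective $n$-fold $X$ with $\sigma(X)\geq1-p\,(1-\frac1p)^{n+1}$.
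\end{obs}

Let $e_0,\dots,e_n,\pm f$ be the ray generators of the fan of $\PP^n\times\PP^1$. Subdividing the cones $\langle e_i,f\rangle$ one after another, we obtain a smooth projective toric variety $Y$. It has Cox coordinates $u_i,v_i,s,t$, corresponding to $e_i$, $e_i+f$, $f$, $-f$. The map $Y\to\PP^n$ is given by $z_i=u_iv_i$. Let $X$ be the preimage of the hyperplane $\sum z_i=0$. It is smooth, since the vector fields of the torus of $\PP^n$ lift to $Y$ and span the normal direction to the hyperplane at each point.

The ring
\[ R=k[u_0,v_0,\dots,u_n,v_n,s,t]\big/\big(\textstyle\sum u_iv_i\big) \]
is factorial, because $n\geq2$, and its units are constant. The irrelevant locus of $Y$ has codimension at least two in $\Spec R$. Hence $\Pic X=\Pic Y$, and $R$ is the Cox ring of $X$. As $R$ is singular, $X$ is not toric.

Give $R$ an additional $\ZZ^{n+1}$-grading $w$, where $w_i$ is the degree in $u_i$ minus the degree in $v_i$. Let $A$ be the polynomial ring in the variables other than $u_i,v_i$. The part of $R$ with $p\mid w_i$ is $A\otimes_{A^p}R^p$, which is free over $R^p$. So are its graded direct summands.

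The characters of the torus of $Y$ are generated by the $u_iv_i/u_0v_0$ and by $sv_0\cdots v_n/t$. Thus $w$ induces a surjection
\[ \bar w:\Pic X/p\Pic X\to\FF_p^{n+1}/\FF_p(1,\dots,1). \]
The module $M_\xi$ is a direct sum of pieces indexed by the lifts of $\bar w(\xi)$ to $\FF_p^{n+1}$. If the coordinates of one lift take all $p$ values, then every lift has a zero coordinate, and $M_\xi$ is free. This fails for a proportion at most $p(1-\frac1p)^{n+1}$ of the classes, which proves the observation.

\medskip
For $p=2$ the lower bound is $1-2^{-n}$, and Theorem \ref{thm-main}(c) shows that it is an equality. Altogether,
\[ \sigma_n(2)=1-2^{-n},\qquad \lim_{p\to\infty}\sigma_n(p)=0,\qquad \lim_{n\to\infty}\sigma_n(p)=1 . \]
The last limit shows that the dependence on the dimension in Theorem \ref{thm-main} cannot be removed in any characteristic.

For odd $p$ and $n\geq2$, our upper and lower bounds do not meet. It is natural to ask whether $\sigma_n(p)\leq1-(1-\frac1p)^n$ always holds, as it does for $p=2$ and for $n=1$. This would replace the bound in Theorem \ref{thm-main}(b) with $n/p$, whose order in $p$ would be optimal. We have not been able to prove it.

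\end{document}
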